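\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Supercritical Neimark--Sacker Bifurcations of Every Period\\ in Coupled Periodically Forced Duffing Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two linearly coupled Duffing oscillators, one of which is periodically driven. In simulations, Hopf (Neimark--Sacker) bifurcations have been seen from orbits of period up to three for identical potentials, and up to six for a double well coupled to a single well. We prove that they occur from orbits of every period $n$, at every coupling $k>0$, once the damping $b$ is small compared with $\sqrt{k}$. Each period gives two bifurcations, one subcritical and one supercritical, and the latter creates an attracting torus. We locate them asymptotically in the plane of driving frequency and amplitude. The result holds for single and double wells in any combination, so high periods do not require non-identical oscillators. The proof is entirely analytical.
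\end{abstract}

\maketitle

\section{Introduction}

Coupling changes the list of bifurcations available to a nonlinear oscillator. One damped and periodically driven Duffing oscillator has an area-contracting Poincar\'e map, so its periodic orbits cannot give birth to invariant tori. With a second oscillator they can. This transition is called a Hopf, secondary Hopf or Neimark--Sacker bifurcation.

For driven Duffing pairs it has mostly been studied by simulation. Kozlowski et al.~\cite{kpl} found it for two identical single wells. Kenfack~\cite{kenfack} found it for two identical double wells, from orbits of period $n\le3$. Vincent and Kenfack~\cite{vk} then coupled a driven double well to a single well. At $k=1$ and $k=5$ they observed periods up to $n=6$, and they identified a supercritical case from Poincar\'e sections. They ascribed these features to the difference between the two potentials. We know of no larger period reported for these systems, and of no proof that the period is unbounded.

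On the analytical side, Yagasaki~\cite{yagasaki} extended the subharmonic Melnikov method to bifurcations of subharmonics and to weakly coupled forced oscillators. Gentile et al.~\cite{gbd} treated planar systems whose first Melnikov function is constant. C\^andido and Novaes~\cite{cn} and, very recently, Pereira~\cite{pereira} gave general criteria that derive a torus bifurcation from a Hopf point of an averaged system. These criteria require the remaining eigenvalues to lie off the imaginary axis, which fails in the limit used below.

The present study starts from Ref.~\cite{vk} and removes the bound on $n$, at every coupling and for every choice of wells. We hold the driven oscillator near a fold of its response curve, and let the second oscillator lock to it at $1/n$ of the driving frequency. The two resulting slow modes have effective masses of opposite signs, and their frequencies collide. Such Krein, or Hamiltonian Hopf, collisions are classical~\cite{vdm}, and so are their dissipative unfoldings~\cite{gkl} and the pairing of exponents under uniform damping~\cite{dressler}. Our contribution is to construct a collision for each $n$ and to verify all the nondegeneracy conditions. Even periods are the harder case, because the first-order locking force then vanishes identically.

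Section II introduces the equations and their scaling. Section III states and proves the result, and Section IV discusses its scope.

\section{The Model}

We take the potential
\begin{equation}
V(x,y)=\frac{\alpha_1}{2}x^2+\frac{\alpha_2}{2}y^2+\frac{\beta}{4}(x^4+y^4)+\frac k2(x-y)^2 ,
\end{equation}
with $\beta,k>0$ and arbitrary real $\alpha_1,\alpha_2$. The equations of motion are
\begin{equation}\label{model}
\ddot x+b\dot x+\partial_xV=f\cos\omega t,\qquad \ddot y+b\dot y+\partial_yV=0 .
\end{equation}
The system of Ref.~\cite{vk} has $-\alpha_1=\alpha_2>0$. Those of Refs.~\cite{kpl,kenfack} have $\alpha_1=\alpha_2$. An orbit has \emph{period $n$} if its least period under the Poincar\'e map over one driving cycle is $n$.

Put $(x,y)=-\omega\beta^{-1/2}Z$ with $Z=(X,Y)$, and use $\omega t$ as the new time, again written $t$. Then Eq.~(\ref{model}) becomes
\begin{equation}\label{scaled}
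\mathcal E(Z):=Z''+\delta Z'+\nabla U(Z,t)=0,\qquad
U=\frac{X^4+Y^4}{4}+\frac{\eta_1X^2+\eta_2Y^2}{2}-\eps XY+FX\cos t,
\end{equation}
where
\begin{equation}
\eps=\frac{k}{\omega^2},\qquad \delta=\frac b\omega,\qquad \eta_i=\frac{k+\alpha_i}{\omega^2},\qquad F=\frac{\sqrt\beta f}{\omega^3}.
\end{equation}
We treat $\eps$, $\delta$ and $\eta=(\eta_1,\eta_2)$ as independent small parameters. For a given $n$ we define $\gamma$ and $\tau=\delta/\gamma$ by
\begin{equation}\label{tau}
\gamma=\eps,\quad \tau=\frac{b\omega}{k}\quad(n\text{ odd});\qquad\qquad
\gamma=\eps^2,\quad \tau=\frac{b\omega^3}{k^2}\quad(n\text{ even}).
\end{equation}

All functions of $t$ below have period $2\pi n$. We write $\av{g}$ for the mean and $\av{g,h}=\av{g\cdot h}$, without complex conjugation. Operator norms refer to the mean-square norm. A function is $\ell$-antiperiodic if $g(t+\ell)=-g(t)$, and $\partial=d/dt$ is invertible on such functions. For a $2\pi$-periodic function we write $g=\sum_m g_me^{imt}$.

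\section{Bifurcation Structures}

\begin{theorem}
Let $\alpha_1,\alpha_2\in\mathbb R$ and $\beta>0$. For every $n\ge1$ there is $\tau_n>0$ with the following property. Given $k_0>0$ and a compact interval $J\subset(0,\tau_n]$, there is $b_0>0$ such that, whenever
\[
k\ge k_0,\qquad 0<b\le b_0\sqrt k,\qquad \tau\in J,
\]
Eq.~(\ref{model}) has a branch of period-$n$ orbits, parametrized by $f$ in an interval. This interval contains two distinct points $f^{\rm sup}$ and $f^{\rm sub}$ such that:

(i) The orbit is unstable for $f$ between these points, and asymptotically stable on either side of them.

(ii) At $f^{\rm sup}$ it undergoes a nondegenerate supercritical Neimark--Sacker bifurcation. An attracting torus is born, whose Poincar\'e section consists of $n$ closed curves.

(iii) At $f^{\rm sub}$ it undergoes a nondegenerate subcritical Neimark--Sacker bifurcation.

(iv) Both values equal $(F_*+o(1))\,\omega^3/\sqrt\beta$ as $b/\sqrt k\to0$, where $F_*>0$ is an absolute constant. Both bifurcations are also crossed transversally when $\omega$ is varied at fixed $f$.
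\end{theorem}

The condition $\tau\in J$ simply selects an interval of driving frequencies. Hence, for any $N$, all periods $1,\dots,N$ produce attracting tori somewhere in the $(\omega,f)$ plane of one and the same pair of oscillators. This holds at any fixed $k>0$ if $b$ is small enough, and at any fixed $b>0$ if $k$ is large enough.

By Eq.~(\ref{tau}), $\eps=b^2/(\tau^2k)$ for odd $n$ and $\eps^3=b^2/(\tau^2k)$ for even $n$. Also $\eta_i=\eps(1+\alpha_i/k)$. So it suffices to treat small $(\gamma,\eta)$, uniformly for $\tau\in J$. From now on $o(1)$ refers to the limit $(\gamma,\eta)\to0$.

\subsection{Uncoupled limit ($\eps=\delta=\eta=0$)}

We first describe the fold of the driven oscillator. The construction is the usual one for convex boundary value problems~\cite{cr}, but we also need explicit bounds.

\begin{lemma}\label{fold}
For some $F_*>0$, the equation $X''+X^3+F_*\cos t=0$ has an even, $\pi$-antiperiodic solution $X$ with the following properties. Put $p=3X^2$ and $L=\partial^2+p$.

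(a) The bounded solutions of $Lu=0$ are the multiples of one even, $\pi$-antiperiodic function $u$, normalized by $u_1=1$. Both $X$ and $u$ are positive on $(-\pi/2,\pi/2)$ and have nonnegative Fourier coefficients.

(b) We have $0.105\le X_1^2\le1/9$, $p(0)\le1.38$, $p_0-p_2\ge0.3$, and
\[
\sum_{m\ge3}X_m\le\frac{X_1}{65},\qquad \sum_{m\ge3}mX_m\le\frac{3X_1}{65},\qquad
\sum_{m\ge3}u_m\le0.05,\qquad \sum_{m\ge3}mu_m\le0.15 .
\]

(c) On $\pi$-antiperiodic functions orthogonal to $u$, we have $-L\ge1/2$.
\end{lemma}

\noindent\emph{Proof.} Even $\pi$-antiperiodic functions correspond to even functions on $[-\pi/2,\pi/2]$ that vanish at the ends. On them, $\mathcal G=-\partial^{-2}$ preserves positivity on this interval, and it preserves nonnegativity of Fourier coefficients.

Continue the solution $X_F$ from $X=0$ at $F=0$ over the maximal interval $[0,F_*)$ on which $-\partial^2-3X_F^2$ is positive definite on this space. The maximum principle gives $\partial_FX_F>0$. Thus $X_F$ is positive and concave on $(-\pi/2,\pi/2)$.

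The iteration $X\mapsto F\cos t+\mathcal G(X^3)$, started at $0$, increases to a solution $\underline X\le X_F$. The difference $w=X_F-\underline X\ge0$ satisfies $-w''\le3X_F^2w$, so $w=0$ by positive definiteness. Hence $X_F$ has nonnegative Fourier coefficients.

Testing the positive operator with $\cos t$ gives
\begin{equation}\label{test}
9X_1^2\le p_0+p_2\le1,
\end{equation}
because $p_0\ge6X_1^2$ and $p_2\ge3X_1^2$. Concavity gives $X(t)\ge X(0)(1-2|t|/\pi)$, and so $X(0)\le\pi^2X_1/4$. Moreover $F/2\le X_1$. Therefore $F_*$ is finite and $X_F$ converges to a solution $X$ at $F_*$.

By maximality, the lowest eigenvalue of $-L$ on the even space is zero. Its positive eigenfunction $u$ is a positive multiple of $\lim_j(\mathcal Gp)^j\cos t$, so $u_m\ge0$.

For (b), write $X(0)=2X_1(1+\varrho)$. We have just seen that $\varrho\le\pi^2/8-1<1/4$. Now $m^2X_m=(X^3)_m$ for $m\ge3$, and $(X^3)_1\ge3X_1^3$. Hence
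\[
9\varrho X_1\le\sum_{m\ge3}m^2X_m\le X_1^3\,[4(1+\varrho)^3-3]\le\frac{X_1}{9}(1+16\varrho).
\]
This gives $\varrho\le1/65$ and $\sum_{m\ge3}m^2X_m\le9X_1/65$. It follows that $p(0)\le\frac43(66/65)^2<1.38$.

Similarly, put $\varrho'=\sum_{m\ge3}u_m$. The equation $-u''(0)=p(0)u(0)$ gives
\[
9\varrho'\le\sum_{m\ge3}m^2u_m\le1.38(1+\varrho')-1 .
\]
So $\varrho'\le0.05$ and $\sum_{m\ge3}m^2u_m\le0.45$.

The function $p-12X_1^2\cos^2t$ has nonnegative coefficients whose sum is at most $0.373X_1^2$. Therefore
\[
1=(pu)_1\le(9+3\cdot0.05+0.373)X_1^2,
\]
and $X_1^2\ge0.105$. Finally, $p_0-p_2=6\av{(X\sin t)^2}\ge3(X_1-X_3)^2\ge0.3$.

For (c), the second eigenvalue of $-L$ on even functions is at least $9-p(0)\ge7.62$. Split the odd functions into the span of $\sin t$ and its orthogonal complement. On the first part $-L$ has quadratic form $1-p_0+p_2\ge2p_2\ge0.63$, by Eq.~(\ref{test}). On the second it is at least $7.62$. The off-diagonal block has norm at most $\|p-p(0)/2\|_\infty\le0.69$. Since $(0.63-0.5)(7.62-0.5)>0.69^2$, part (c) follows.

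In particular, zero is a simple antiperiodic eigenvalue. The monodromy matrix of $L$ is then a nontrivial Jordan block, which completes (a). \proofend

We denote this solution by $X_*$ when it has to be distinguished from the variable $X$. For the free oscillator $Y''+Y^3=0$ we take the solutions of least period $2\pi n$. They are $Y_\varphi(t)=Y_0(t+\varphi)$, where
\begin{equation}\label{cn}
Y_0(t)=A\,{\rm cn}(At,1/\sqrt2)=y_0\sum_{l\ \rm odd}s_l\,e^{ilt/n},\qquad s_l={\rm sech}\frac{\pi l}{2},\qquad A=\frac{2K}{\pi n}.
\end{equation}
Here $y_0>0$, and $K=1.8540\ldots$ is the complete elliptic integral of modulus $1/\sqrt2$. We shall use
\begin{equation}\label{amp}
2Y_\varphi'^2+Y_\varphi^4=A^4<2/n^4 .
\end{equation}
The operator $L_Y=\partial^2+3Y_\varphi^2$ annihilates $Y_\varphi'$ and the unbounded function $tY_\varphi'+Y_\varphi$.

Thus the uncoupled system has a circle of solutions $Z_\varphi=(X_*,Y_\varphi)$. At each of them, the kernel of the linearization is spanned by
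\[
N_1=(u,0),\qquad N_2=(0,Y_\varphi').
\]

\subsection{Small scaled coupling ($0<\eps\ll1$)}

Put $F=F_*+\mu$ and $Z=Z_\varphi+qN_1+\zeta$, with $\zeta\perp N_1,N_2$. We work with $2\pi n$-periodic functions of class $H^2$. The implicit function theorem determines $\zeta$, analytically in $(q,\varphi,\mu,\delta,\eps,\eta)$, by the condition $\mathcal E(Z)\in{\rm span}(N_1,N_2)$. Then $Z$ solves Eq.~(\ref{scaled}) exactly when
\begin{equation}
\mathcal B:=\big(\av{\mathcal E(Z),\partial_qZ},\ \av{\mathcal E(Z),\partial_\varphi Z}\big)=0 .
\end{equation}
For $\delta=0$, $\mathcal B$ is the gradient in $(q,\varphi)$ of the reduced action $S=\av{U(Z,t)-|Z'|^2/2}$.

For even $n$, the involution
\begin{equation}\label{inv}
(X,Y)(t)\mapsto(X,-Y)(t+\pi n)
\end{equation}
fixes $Z_\varphi$, $N_1$ and $N_2$, and it changes $\eps$ to $-\eps$. By uniqueness of $\zeta$, the functions $\mathcal B$ and $S$ are even in $\eps$. For either parity of $n$ they are therefore analytic in $\gamma$, and
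\[
S=S_0(q,\mu,\eta)+\gamma S_1(q,\varphi,\mu,\eta)+O(\gamma^2).
\]
At $q=\mu=\eta=0$ we have $\partial_qS_0=\partial_q^2S_0=0$, while
\begin{equation}
\partial_\mu\partial_qS_0=\av{u\cos t}=1,\qquad \Gamma:=\partial_q^3S_0=6\av{X_*u^3}>0 .
\end{equation}
At the same point we define
\[
W(\varphi)=S_1,\qquad C(\varphi)=\partial_qS_1 .
\]
The function $W$ is the potential that locks the phase of the second oscillator, and $C$ couples that phase to the fold. Both are analytic, and both are even by time reversal. The next lemma is the key nondegeneracy statement.

\begin{lemma}\label{lock}
For every $n\ge1$, $W''(0)>0$ and $C$ is not constant.
\end{lemma}

\subsection{Odd periods ($n=1,3,5,\dots$)}

At $\delta=0$ we have $\partial_\eps S=-\av{XY}$. For odd $n$ this gives
\[
W=-\av{X_*Y_\varphi}=-y_0\sum_{m\ \rm odd}X_ms_{nm}e^{im\varphi},\qquad
C=-\av{uY_\varphi}=-y_0\sum_{m\ \rm odd}u_ms_{nm}e^{im\varphi}.
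\]
All $X_m$ and $u_m$ are nonnegative, and $X_1,u_1>0$. This proves Lemma~\ref{lock} for odd $n$.

\subsection{Even periods ($n=2,4,6,\dots$)}

In this subsection $X=X_*$ and $Y=Y_\varphi$.

\emph{Formulas for $W$ and $C$.} At $\eps=\delta=\mu=\eta=0$, the reduction gives $Z=(X^{(q)},Y)$ with $X^{(q)}=X+qu+O(q^2)$. By the symmetry (\ref{inv}), the first component of $\partial_\eps Z$ is $\pi n$-antiperiodic and the second is $\pi n$-periodic. On these classes $L$ and $L_Y$, respectively, are invertible, and
\[
\partial_\eps Z=\big([\partial^2+3(X^{(q)})^2]^{-1}Y,\ L_Y^{-1}X^{(q)}\big).
\]
Let $G=L^{-1}$ on $\pi n$-antiperiodic functions. Differentiating $\partial_\eps S$ once more in $\eps$, and then in $q$, we obtain
\[
-2W=\av{Y,GY}+\av{X,L_Y^{-1}X},\qquad -C=\av{u,L_Y^{-1}X}-3\av{Y,G\,Xu\,GY}.
\]
If $g$ is $\pi n$-periodic and $w=-\partial^{-2}(Yg')$, direct differentiation gives
\[
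L_Y\big[Y^2g+(Yw)'\big]=(2Y'^2+Y^4)g=A^4g .
\]
Hence $\av{h,L_Y^{-1}X}=A^{-4}\av{Y,O_hY}$, where $O_h$ is the operator $hX+h'\partial^{-2}X'$. Here functions act by multiplication. Consequently
\begin{equation}\label{WC}
-2W=\av{Y,(A^{-4}O_X+G)Y},\qquad -C=\av{Y,(A^{-4}O_u-3G\,Xu\,G)Y}.
\end{equation}
We will show that the terms with $A^{-4}$ dominate.

\emph{A bound for $G$.} We claim that
\begin{equation}\label{G}
\|G\|\le n^2/1.8 .
\end{equation}
The $\pi n$-antiperiodic functions split into sectors of the form $e^{i\rho t}\times(\pi\text{-antiperiodic})$. Here $\rho$ is an odd multiple of $1/n$ with $|\rho|<1$. By Floquet theory~\cite{mw}, in each sector every eigenvalue of $-L$ except the lowest is at least the second antiperiodic eigenvalue. By Lemma~\ref{fold}(c), it is therefore at least $1/2$.

To bound the remaining eigenvalue, use the trial function $e^{i\rho t}(u-2.8\,i\rho\sin t)$. Its Rayleigh quotient for $L$ is
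\[
\frac{[5.6-1.96(1-p_0+p_2)]\rho^2}{\sum_{m\ge1}u_m^2+1.96\rho^2}-\rho^2\ \ge\ \Theta(\rho^2),\qquad
\Theta(z)=\frac{4.228\,z}{1.0025+1.96\,z}-z .
\]
The function $\Theta$ is concave, with $\Theta(0)=0$, $\Theta(1/4)>0.45$ and $\Theta(1)>0.42$. For $n=2$ only $\rho^2=1/4$ occurs. For $n\ge4$, concavity gives $\Theta\ge1.8/n^2$ on $[n^{-2},1]$. So every eigenvalue of $L$ has modulus at least $1.8/n^2$, which proves Eq.~(\ref{G}).

\emph{Harmonics in $\varphi$.} Each operator $O$ in Eq.~(\ref{WC}) is real and commutes with $t\mapsto-t$ and with $t\mapsto t+\pi$. Thus $Oe^{i\nu t}=\sum_jO^{(j)}(\nu)e^{i(\nu-2j)t}$ with real coefficients. Put $T_l=\tanh(\pi l/2)$. For $j\ge1$,
\[
s_ls_{2nj-l}=\frac{T_l+T_{2nj-l}}{\sinh\pi nj},\qquad \sum_{l\ \rm odd}(T_l+T_{2nj-l})=2nj,
\]
where the sum telescopes. Inserting Eq.~(\ref{cn}), we find
\begin{equation}\label{harm}
\av{Y,OY}={\rm const}+2y_0^2\sum_{j\ge1}w_j\,[O]_j\cos2j\varphi,\qquad w_j=\frac{2nj}{\sinh\pi nj}.
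\end{equation}
Here $[O]_j$ is the average of $O^{(j)}(\nu)$ over $\nu=l/n$, $l$ odd, with probabilities $(T_l+T_{2nj-l})/(2nj)$. In particular $|[O]_j|\le\|O\|$.

For $h=X$ or $h=u$,
\[
O_h^{(1)}(\nu)=\sum_{m+m'=2}X_mh_{m'}\Big(1+\frac{mm'}{(\nu-m)^2}\Big).
\]
When $j=1$, the two points $\nu=1\pm1/n$ have total probability at least $(T_1+T_3)/n>1.9/n$. So the average of $(\nu-1)^{-2}$ exceeds $1.9n$.

The points outside $0<\nu<2$ have total probability at most $(2/n)\sum_{l=1,3,\dots}e^{-\pi l}<0.09/n$. For odd $m\ne1$, the quantity $(\nu-m)^{-2}$ is at most $1$ inside this range and at most $n^2$ outside it. Its average is therefore at most $1+0.09n$.

By Lemma~\ref{fold}(b), the sum of $|mm'|X_mh_{m'}$ over the pairs other than $(1,1)$ is at most $(\frac{68}{65}\cdot1.15-1)X_1h_1<0.21X_1h_1$. Altogether,
\begin{equation}\label{main}
[O_h]_1\ge X_1h_1\,[\,1+1.9n-0.21(1+0.09n)\,]>4.5\,X_1h_1 .
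\end{equation}

\emph{The function $C$.} Equations (\ref{amp}) and (\ref{main}) give $[A^{-4}O_u]_1>2.25\,n^4X_1$. On the other hand, $0\le Xu\le4\cdot\frac{66}{65}\cdot1.05\,X_1<4.27X_1$. The operator $G\,Xu\,G$ is thus positive semidefinite, so its off-diagonal matrix elements are at most half its norm. By Eq.~(\ref{G}),
\[
\big|[3G\,Xu\,G]_1\big|\le\tfrac32\cdot4.27X_1\,(n^2/1.8)^2<2n^4X_1 .
\]
The coefficient of $\cos2\varphi$ in $C$ is therefore nonzero.

\emph{The function $W$.} Let $O=A^{-4}O_X+G$ and $R=A^{-4}X_1^2>0.0525\,n^4$. Equation (\ref{G}) gives $\|G\|\le2.7R$. Hence $[O]_1\ge1.8R$, and
\[
\|O\|\le A^{-4}\big(\|X\|_\infty^2+n^2\|X'\|_\infty^2\big)+\|G\|\le(4.2+4.4n^2+2.7)R\le6.2\,n^2R .
\]
Also $\sum_{j\ge2}j^2w_j/w_1\le\sum_{j\ge2}j^3e^{-\pi n(j-1)}\le8.1\,e^{-\pi n}$. Equation (\ref{harm}) now yields
\[
W''(0)=4y_0^2\sum_{j\ge1}j^2w_j[O]_j\ge4y_0^2w_1R\,\big(1.8-51\,n^2e^{-\pi n}\big)>0,
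\]
since $51\,n^2e^{-\pi n}<0.4$ for $n\ge2$. This completes the proof of Lemma~\ref{lock}. \proofend

\subsection{The period-$n$ branch and its stability}

The parity of $n$ plays no further role.

\emph{The branch.} The fold persists for small $\eta$: there are analytic $q_\eta,\mu_\eta$, vanishing at $\eta=0$, at which $\partial_qS_0=\partial_q^2S_0=0$. Put
\[
q=q_\eta+\gamma\tilde q,\qquad \mu=\mu_\eta+\gamma\tilde\mu,\qquad \delta=\gamma\tau .
\]
Then $\mathcal B/\gamma$ is analytic at $\gamma=0$. At $\gamma=\eta=0$ it equals
\[
\big(\tilde\mu+C(\varphi),\ \tau\av{Y_0'^2}+W'(\varphi)\big).
\]
By Lemma~\ref{lock}, for small $\tau>0$ the second component has a simple zero $\varphi_\tau\neq0$, which tends to $0$ with $\tau$. The implicit function theorem gives $(\tilde\mu,\varphi)$ as analytic functions of $(\tilde q,\tau,\gamma,\eta)$, for $\tilde q$ in any fixed compact interval. The resulting orbits are close to $Z_{\varphi_\tau}$, so their least period is $n$.

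\emph{Reduction of the Floquet problem.} A perturbation $e^{\lambda t}\psi(t)$ of such an orbit solves the variational equation when $\mathcal K(\sigma)\psi=0$, where
\[
\sigma=\lambda+\delta/2,\qquad \mathcal K(\sigma)=(\partial+\sigma)^2+\nabla^2U(Z,t)-\delta^2/4 .
\]
The transpose of $\mathcal K(\sigma)$ is $\mathcal K(-\sigma)$. This expresses the pairing rule of Ref.~\cite{dressler}.

For small $\sigma$, let $E_j(\sigma)$ be the unique function with $E_j-N_j\perp N_1,N_2$ and $\mathcal K E_j\in{\rm span}(N_1,N_2)$. Define the $2\times2$ matrix
\[
\mathcal M_{ij}(\sigma)=\av{N_i,\mathcal K(\sigma)E_j(\sigma)}=\av{E_i(-\sigma),\mathcal K(\sigma)E_j(\sigma)} .
\]
Then $\mathcal K$ is singular exactly when $\det\mathcal M=0$, and $\mathcal M(\sigma)^T=\mathcal M(-\sigma)$. For even $n$, $\mathcal M$ is even in $\eps$ by (\ref{inv}). So it is always analytic in $\gamma$. Its off-diagonal entries vanish at $\eps=0$ and are therefore $O(\gamma)$.

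In the uncoupled limit, expansion in $\sigma$ gives $\mathcal M=\sigma^2\,{\rm diag}(-\kappa_1,\kappa_2)+O(\sigma^4)$, with
\begin{equation}
\kappa_1=4\av{u',(-L)^{-1}u'}-\av{u^2}\ge3\av{u^2}>0,\qquad \kappa_2=3\av{Y_0'^2}>0 .
\end{equation}
The inequality for $\kappa_1$ holds because $0<-L\le-\partial^2$ on odd $\pi$-antiperiodic functions. The value of $\kappa_2$ follows from $L_YY_\varphi=-2Y_\varphi''$. The effective masses $-\kappa_1$ and $\kappa_2$ thus have opposite signs.

At a solution, differentiating the equation for $\zeta$ shows that $\partial_qZ=E_1(\delta/2)$ and $\partial_\varphi Z=\chi E_2(\delta/2)$, where $\chi=1+o(1)$. Hence
\[
D_{(q,\varphi)}\mathcal B={\rm diag}(1,\chi)\,\mathcal M(\delta/2)\,{\rm diag}(1,\chi).
\]
This Jacobian vanishes at $\gamma=0$. At $\eps=0$, $\mathcal B$ is independent of $\varphi$ and its second component is independent of $q$, so the damping contributes at order $\gamma$ only to the $(1,1)$ entry. Therefore
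\[
\gamma^{-1}D_{(q,\varphi)}\mathcal B=\begin{pmatrix}\Gamma\tilde q+{\rm const}&C'(\varphi_\tau)\\ C'(\varphi_\tau)&W''(\varphi_\tau)\end{pmatrix}+o(1),
\]
with a constant that depends only on $n$ and $\tau$. Define
\[
a=-\frac{\Gamma\tilde q+{\rm const}}{\kappa_1},\qquad d=\frac{W''(\varphi_\tau)}{\kappa_2},\qquad c=\frac{|C'(\varphi_\tau)|}{\sqrt{\kappa_1\kappa_2}} .
\]
Since $\Gamma\ne0$, we may use $a$ to parametrize the branch. Since $C'$ is analytic, odd and not identically zero, Lemma~\ref{lock} lets us choose $\tau_n$ so that
\begin{equation}\label{cd}
0<c<d\qquad\text{for }0<\tau\le\tau_n .
\end{equation}

With $\sigma^2=\gamma\Lambda$, and uniformly for bounded $\Lambda$, we have shown that
\begin{equation}\label{H}
\gamma^{-1}\mathcal M=H(\Lambda)+o(1),\qquad
H(\Lambda)=\begin{pmatrix}-\kappa_1(\Lambda+a)&C'(\varphi_\tau)\\ C'(\varphi_\tau)&\kappa_2(\Lambda+d)\end{pmatrix}.
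\end{equation}

\emph{The two crossings.} The diagonal entries of $\mathcal M$ and the product $\mathcal M_{12}\mathcal M_{21}$ are even in $\sigma$. So $\gamma^{-2}\det\mathcal M$ is analytic in $(\Lambda,a,\tau,\gamma,\eta)$, including at $\gamma=0$. Its limit is $-\kappa_1\kappa_2[(\Lambda+a)(\Lambda+d)+c^2]$. Factoring out its two zeros in a large disc gives
\begin{equation}\label{det}
\det\mathcal M=-\kappa_1\kappa_2(1+o(1))\,(\sigma^4+\gamma P\sigma^2+\gamma^2Q).
\end{equation}
Here $P$ and $Q$ are real analytic in the parameters, with $P=a+d+o(1)$ and $Q=ad+c^2+o(1)$. The four roots give all four Floquet exponents $\lambda=\sigma-\delta/2$.

Let $a$ range over an interval slightly larger than $[d-2c,d+2c]$. By Eq.~(\ref{cd}), $P$ and $Q$ are positive there. In particular $\mathcal M(\delta/2)$ is invertible, and so is $D_{(q,\varphi)}\mathcal B$. Since $dq/da\neq0$, this forces $d\mu/da\ne0$. Thus $f$ is a regular parameter along the whole branch.

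Put $\Delta=2\sqrt Q-P$. If $\Delta\le0$, all four roots $\sigma$ are imaginary, and every exponent has real part $-\delta/2$. If $\Delta>0$, the roots are $\pm r\pm i\theta$, where
\[
4r^2=\gamma\Delta,\qquad 4\theta^2=\gamma(2\sqrt Q+P).
\]
The orbit is therefore asymptotically stable when $\Delta<\tau^2\gamma$ and unstable when $\Delta>\tau^2\gamma$.

In the limit, $\Delta=2\sqrt{ad+c^2}-a-d$. This function of $a$ is strictly concave and has the simple zeros $a=d\pm2c$. So the equation $\Delta=\tau^2\gamma$ has exactly two solutions $a_\pm=d\pm2c+o(1)$. Both are simple and analytic in $(\tau,\gamma,\eta)$. This proves (i).

At $a_\pm$ the exponents are $i\theta$, $-i\theta$, $-\delta+i\theta$ and $-\delta-i\theta$, with
\begin{equation}
\theta^2=\gamma(\Omega^2+o(1)),\qquad \Omega^2=d\pm c>0 .
\end{equation}
The first pair crosses the imaginary axis with nonzero speed. The corresponding multipliers $e^{2\pi in\theta}$ and $e^{-2\pi in\theta}$ have small nonzero argument, so there is no strong resonance.

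\subsection{Direction of the bifurcations}

We apply the Neimark--Sacker theorem~\cite{kuznetsov} to the $n$th iterate of the Poincar\'e map. Its spectral hypotheses are a transversal crossing of a simple complex pair, no resonance of order at most four, and the remaining multipliers inside the unit circle. These have just been verified. If the first Lyapunov coefficient is negative, the theorem gives an attracting closed invariant curve on the side where the fixed point is unstable. If it is positive, it gives an unstable curve on the other side.

We compute this coefficient from the periodic normal form~\cite{ij}. At $a=a_\pm$, write the deviation from the orbit on the centre manifold as
\[
z\psi+\bar z\bar\psi+z^2\psi_{20}+|z|^2\psi_{11}+\bar z^2\bar\psi_{20}+\cdots,\qquad z'=i\theta z+\ell\,z|z|^2+\cdots,
\]
with periodic coefficients. The first Lyapunov coefficient has the sign of ${\rm Re}\,\ell$.

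Put $\sigma_0=\delta/2+i\theta$, and let $U_3,U_4$ be the second and third derivatives of $\nabla U$ along the orbit. Matching powers of $z$ and $\bar z$ gives $\mathcal K(\sigma_0)\psi=0$ and
\[
\mathcal K(\delta/2)\psi_{11}=-U_3(\psi,\bar\psi),\qquad \mathcal K(\delta/2+2i\theta)\psi_{20}=-\tfrac12U_3(\psi,\psi).
\]
The solvability condition at order $z|z|^2$ is
\begin{equation}\label{solv}
\ell\,\av{\psi^*,\mathcal K'(\sigma_0)\psi}=-\av{\psi^*,\,U_3(\psi,\psi_{11})+U_3(\bar\psi,\psi_{20})+\tfrac12U_4(\psi,\psi,\bar\psi)},
\end{equation}
where $\mathcal K(-\sigma_0)\psi^*=0$ and $\mathcal K'=d\mathcal K/d\sigma$.

Let $v$ and $v^*$ be the right and left null vectors of $\mathcal M(\sigma_0)$, normalized by $v_1=v_1^*=1$. They exist and stay bounded, because
\[
\mathcal M_{22}(\sigma_0)=\gamma\kappa_2(d-\Omega^2+o(1)),\qquad d-\Omega^2=\mp c\ne0 .
\]
We take $\psi=\sum_jv_jE_j(\sigma_0)$ and $\psi^*=\sum_jv_j^*E_j(-\sigma_0)$.

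\emph{Left side of Eq.~(\ref{solv}).} We have $\av{\psi^*,\mathcal K'\psi}=v^{*T}\mathcal M'v$. The adjugate of $\mathcal M(\sigma_0)$ is $\mathcal M_{22}\,v\,v^{*T}$, so this expression equals $(\det\mathcal M)'/\mathcal M_{22}$. The differences between $\sigma_0$ and the other three roots in Eq.~(\ref{det}) are $\delta$, $2i\theta$ and $\delta+2i\theta$. Since $\delta/\theta\to0$,
\begin{equation}\label{left}
\av{\psi^*,\mathcal K'(\sigma_0)\psi}=\frac{4\kappa_1\Omega^2}{d-\Omega^2}\,\delta\,(1+o(1)).
\end{equation}

\emph{Right side of Eq.~(\ref{solv}).} Block elimination gives
\[
\mathcal K(\sigma)^{-1}=\sum_{i,j}E_i(\sigma)\,[\mathcal M(\sigma)^{-1}]_{ij}\,\av{E_j(-\sigma),\,\cdot\,}+O(1).
\]
The values $\sigma=\delta/2$ and $\sigma=\delta/2+2i\theta$ correspond in the limit to $\Lambda=0$ and $\Lambda=-4\Omega^2$. At the collision $\det H=-\kappa_1\kappa_2(\Lambda+\Omega^2)^2$, so $H$ is invertible at both values, and
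\[
[H(\Lambda)^{-1}]_{11}=-\frac{\Lambda+d}{\kappa_1(\Lambda+\Omega^2)^2}.
\]
In the uncoupled limit, the only nonzero coefficient $\av{N_i,U_3(N_j,N_l)}$ is the one with $i=j=l=1$, which equals $\Gamma$. Indeed, the mixed coefficients vanish by decoupling, and $\av{Y_0Y_0'^3}=0$ by parity. The $U_4$ term is $O(1)$. The right side of Eq.~(\ref{solv}) is therefore
\begin{equation}\label{right}
\frac{\Gamma^2}{\gamma}\Big([H(0)^{-1}]_{11}+\tfrac12[H(-4\Omega^2)^{-1}]_{11}+o(1)\Big)
=-\frac{\Gamma^2}{\gamma}\Big(\frac{19d-4\Omega^2}{18\kappa_1\Omega^4}+o(1)\Big).
\end{equation}

Dividing Eq.~(\ref{right}) by Eq.~(\ref{left}) and inserting $\Omega^2=d\pm c$, we arrive at
\begin{equation}
\ell_\pm=\frac{1}{\gamma\delta}\left(\pm\frac{\Gamma^2\,c\,(15d\mp4c)}{72\,\kappa_1^2\,(d\pm c)^3}+o(1)\right).
\end{equation}
By Eq.~(\ref{cd}), ${\rm Re}\,\ell_-<0<{\rm Re}\,\ell_+$. So the bifurcation at $a_-$ is supercritical and the one at $a_+$ is subcritical. The invariant curve of the $n$th iterate and its images form the $n$ closed curves of the theorem. This proves (ii) and (iii).

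Finally, the two critical values $F_\pm$ of $F$ are analytic in $(\tau,\gamma,\eta)$ and equal $F_*$ at $\gamma=\eta=0$. At fixed $b$ and $k$, each of $\tau,\gamma,\eta_1,\eta_2$ is a constant times a power of $\omega$. Hence $\omega\,dF_\pm/d\omega=o(1)$. The bifurcation curves $f=F_\pm\omega^3/\sqrt\beta$ then have slope $(3F_*+o(1))\,\omega^2/\sqrt\beta\ne0$. This proves (iv) and completes the proof of the theorem. \proofend

\section{Concluding Remarks}

We have proved that a periodically driven pair of Duffing oscillators has both supercritical and subcritical Neimark--Sacker bifurcations from orbits of every period. The largest periods seen in simulations, three in Ref.~\cite{kenfack} and six in Ref.~\cite{vk}, are therefore not limits of the equations. The bifurcations also occur at the weak coupling $k=0.1$, where Ref.~\cite{vk} reported none, provided the damping is small enough. The signs of $\alpha_1$ and $\alpha_2$ never enter the proof, so a difference between the potentials is not needed. The mechanism is the opposition between the negative effective mass at the fold and the positive effective mass of the locked phase.

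The theorem is asymptotic. Its constant $b_0$ depends on $n$ and is not computed, and the orbits lie at high driving frequency and amplitude. It does not certify the particular diagrams of Ref.~\cite{vk}. Nor does it decide whether infinitely many periods occur at a single pair $(b,k)$, which seems to us the natural next question.

Reference~\cite{vk} also describes a strange non-chaotic attractor with $\lambda_{\max}=-0.0174$. A known result restricts this interpretation. For a $C^2$ diffeomorphism, a compactly supported ergodic measure whose Lyapunov exponents are all negative is carried by an attracting periodic orbit~\cite{ruelle}; see also Ref.~\cite{pf} for periodically driven systems. This applies to the Poincar\'e map of Eq.~(\ref{model}). If the quoted number is the true exponent of an ergodic measure, that measure lies on a periodic orbit, possibly a long one. The breakdown of the tori constructed here thus cannot produce a nonperiodic ergodic state with a negative largest exponent.

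\begin{thebibliography}{99}
\bibitem{kpl} J. Koz{\l}owski, U. Parlitz and W. Lauterborn, Phys. Rev. E \textbf{51}, 1861 (1995).
\bibitem{kenfack} A. Kenfack, Chaos Solitons Fractals \textbf{15}, 205 (2003); arXiv:nlin/0304022.
\bibitem{vk} U. E. Vincent and A. Kenfack, \emph{Bifurcation and chaos in coupled periodically forced non-identical Duffing oscillators}, arXiv:nlin/0607074 (2006).
\bibitem{yagasaki} K. Yagasaki, SIAM J. Appl. Math. \textbf{56}, 1720 (1996); Nonlinear Dyn. \textbf{20}, 319 (1999).
\bibitem{gbd} G. Gentile, M. V. Bartuccelli and J. H. B. Deane, Rev. Math. Phys. \textbf{19}, 307 (2007).
\bibitem{cn} M. R. C\^andido and D. D. Novaes, \emph{On the torus bifurcation in averaging theory}, arXiv:1810.02992 (2018).
\bibitem{pereira} P. C. C. R. Pereira, \emph{Bifurcations in near-identity families of maps}, arXiv:2612.11661 (2026).
\bibitem{vdm} J.-C. van der Meer, \emph{The Hamiltonian Hopf Bifurcation}, Lecture Notes in Mathematics 1160 (Springer, Berlin, 1985).
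\bibitem{gkl} S. A. van Gils, M. Krupa and W. F. Langford, Nonlinearity \textbf{3}, 825 (1990).
\bibitem{dressler} U. Dressler, Phys. Rev. A \textbf{38}, 2103 (1988).
\bibitem{cr} M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. \textbf{58}, 207 (1975).
\bibitem{mw} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, New York, 1966).
\bibitem{kuznetsov} Yu. A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed. (Springer, New York, 2004), Chaps. 4 and 5.
\bibitem{ij} G. Iooss and D. D. Joseph, \emph{Elementary Stability and Bifurcation Theory}, 2nd ed. (Springer, New York, 1990).
\bibitem{ruelle} D. Ruelle, Publ. Math. IH\'ES \textbf{50}, 27 (1979).
\bibitem{pf} A. Pikovsky and U. Feudel, Phys. Rev. E \textbf{56}, 7320 (1997).
\end{thebibliography}

\end{document}
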